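\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ii}{{\rm i}}

\title{Collapse, boundedness and splitting of $N$-solitons of nonlocal
reverse-time AKNS systems of arbitrary even order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $N$-solitons of the nonlocal reverse-time AKNS system with $n$ pairs
of potentials and of even order $m$, for all $N$, $n$ and $m$. A nonresonant
spectrum carries a globally regular soliton if and only if $N\le n$, and a soliton
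with such a spectrum collapses infinitely often unless its polarizations are
orthogonal. For every spectrum we obtain a necessary and sufficient condition for
boundedness. When the velocities are distinct, the spectra of solitons that are
bounded at large times are exactly those paired by real trinomials $z^m+vz-\nu$.
Globally bounded $N$-solitons with all eigenvalues in the first quadrant exist
exactly when $m\ge4$. Finally, the largest number of waves into which a
multi-component $N$-soliton can split is of order $N^{4/3}$.
\end{abstract}

\section{Introduction}

The AKNS hierarchy \cite{AKNS} contains many of the integrable models of optics
and water waves. Besides its classical reductions it has nonlocal ones, among
them the reverse-time NLS equation of Ablowitz and Musslimani \cite{AM}. The
solitons of this equation may grow, decay or become singular in finite time.

For the scalar second-order equation, Yang \cite{Yang2019} derived the
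$N$-solitons and observed repeated collapse in two-solitons. Ye and Zhang
\cite{YeZhang} constructed further solutions. Tang, Hu and Ling \cite{THL} gave a
sufficient condition for nonsingularity and the asymptotics of the resulting
bounded solutions. Riemann-Hilbert problems for multi-component reverse-time
hierarchies were formulated by Ma \cite{Ma2020,Ma2022}, and the six-component
systems of orders four and six were treated in \cite{AAM,AA}. Ahmed and Adjiri
\cite{AA} obtained the sixth-order $N$-soliton formula, classified the one-soliton,
and illustrated the cases $N=2,3,4$ by examples. This leaves open which
$N$-solitons are regular, which are bounded, and how many waves they contain.

We address these questions for $n$ pairs of potentials and any even order $m$.
The system of \cite{AA} is the case $n=3$, $m=6$.
\begin{itemize}
\item Outside explicit real hypersurfaces of spectra, a regular $N$-soliton must
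be stationary with orthogonal polarizations, and one exists if and only if
$N\le n$ (Theorem~\ref{thm:collapse}).
\item For every spectrum, boundedness is equivalent to a lower bound on a
determinant, and it forces a balance between opposite velocities
(Theorem~\ref{thm:bounded}). For distinct velocities this balance characterizes
the spectra of solitons bounded at large times, and such solitons resolve into
exactly $N$ travelling waves (Theorem~\ref{thm:distinct}).
\item The travelling waves shown in \cite{AA} come from mirror pairs
$\lambda,-\bar\lambda$. For $m\ge4$ and every $N$ there are globally bounded
solitons with no mirror pair at all (Theorem~\ref{thm:quadrant}).
\item An $N$-soliton has $O(N^{4/3})$ waves, and this order is attained when
$n\ge N$ (Theorem~\ref{thm:waves}).
\end{itemize}
The comparison of dominant exponentials in a determinant is borrowed from the
theory of KP line solitons \cite{BC,KW}. The upper bound in the last result is
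an application of a theorem of Dey \cite{Dey}, and the lower bound adapts an idea
of Eppstein \cite{Eppstein}.

In section 2 we recall the hierarchy and its reverse-time reduction. In section 3
we solve the reflectionless Riemann-Hilbert problem. In section 4 we expand the
solution in exponentials and identify its waves. Section 5 contains the five
theorems, and section 6 gives concluding remarks.

\section{Multi-component AKNS hierarchy}

\subsection{Coupled integrable equations of even order}

Let $p=(p_1,\dots,p_n)$ and $r=(r_1,\dots,r_n)^T$, and consider
\begin{equation}\label{lax}
\psi_x=\ii U\psi,\qquad U=z\Lambda+P,\qquad
\Lambda=\diag(-1,0,\dots,0),\qquad P=\begin{pmatrix}0&p\\ r&0\end{pmatrix}.
\end{equation}
Let $W=\Lambda+O(z^{-1})$ be the formal Laurent series with $W_x=\ii[U,W]$ and
$W^2=-W$. The second condition sets the constants of integration to zero. For
even $m\ge2$ let $V=(z^mW)_+$ be the polynomial part of $z^mW$. The system of order
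$m$ is the compatibility condition of \eqref{lax} with $\psi_t=\ii V\psi$:
\begin{equation}\label{zc}
U_t-V_x+\ii[U,V]=0 .
\end{equation}
For $m=2$ it reads $p_t=\ii(p_{xx}+2prp)$, $r_t=-\ii(r_{xx}+2rpr)$. The constants
$\alpha_1,\alpha_2,\beta_1,\beta_2$ of \cite{AA} have been removed by a scalar
gauge transformation and a rescaling of $x,t,p,r$.

\subsection{Nonlocal reverse-time multi-component AKNS system}

Fix an invertible symmetric $n\times n$ matrix $\Sigma$. The reverse-time system
is \eqref{zc} together with
\begin{equation}\label{red}
p^T(x,-t)=-\Sigma\, r(x,t).
\end{equation}
Over $\C$ we can write $\Sigma=\Sigma_0^T\Sigma_0$. Hence $\C^n$ has an
orthonormal basis for the bilinear form $u^T\Sigma u'$, and the signs in $\Sigma$
play no role below.

\section{Riemann-Hilbert problems}

When the reflection coefficients vanish, the jump matrix is the identity. The
scattering data are then distinct eigenvalues $\lambda_1,\dots,\lambda_N$ in the
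upper half-plane, their opposites $-\lambda_k$, and kernel vectors
\cite{Ma2022,AA}. We normalize the first entry of each kernel vector to one and
call the remaining part $w_k\in\C^n$ the \emph{polarization}. Put
\[
e(z)=e^{-\ii(zx+z^mt)},\qquad e_k=e(\lambda_k),\qquad \hat e_k=1/e(-\lambda_k),
\qquad f_k=\begin{pmatrix}e_k\\ w_k\end{pmatrix},\qquad
\hat f_k=(\hat e_k,\ w_k^T\Sigma),
\]
and define $N\times N$ matrices by
\begin{equation}\label{matrices}
G_{jk}=w_j^T\Sigma w_k,\qquad C_{jk}=\frac1{\lambda_j+\lambda_k},\qquad
A_{jk}=G_{jk}C_{jk},\qquad M_{jk}=A_{jk}+\hat e_jC_{jk}e_k .
\end{equation}
We always assume $\det A\ne0$. This says that $\det M$ has a nonzero limit as
$x\to-\infty$, and it holds for generic polarizations. The solution of the
Riemann-Hilbert problem and its inverse are \cite{Yang2010,AA}
\[
\Gamma(z)=I-\sum_{j,k}\frac{f_k(M^{-1})_{kj}\hat f_j}{z+\lambda_j},\qquad
\Gamma^{-1}(z)=I+\sum_{j,k}\frac{f_k(M^{-1})_{kj}\hat f_j}{z-\lambda_k}.
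\]
Write $\Gamma=I+\Gamma_1/z+\cdots$. The formula $P=-[\Lambda,\Gamma_1]$ gives the
\emph{$N$-soliton}
\begin{equation}\label{sol}
p=-\sum_{j,k}e_k(M^{-1})_{kj}\,w_j^T\Sigma,\qquad
r=\sum_{j,k}w_k(M^{-1})_{kj}\,\hat e_j .
\end{equation}

Let us recall why this is a solution. Set $\psi=\Gamma e^{\ii\Lambda(zx+z^mt)}$.
Differentiating the identities $\Gamma(\lambda_k)f_k=0$ and
$\hat f_k\Gamma^{-1}(-\lambda_k)=0$ shows that $\psi_x\psi^{-1}$ and
$\psi_t\psi^{-1}$ have no residues at $\pm\lambda_k$. They therefore equal
$\ii(zW)_+$ and $\ii(z^mW)_+$ with $W=\Gamma\Lambda\Gamma^{-1}$, which gives
\eqref{zc}. The reduction \eqref{red} follows from $M(x,-t)=M^T(x,t)$.

Since $(M_{jk})_x=-\ii\hat e_je_k$, we have
$(\log\det M)_x=\ii(\Gamma_1)_{11}$. The coefficient of $1/z$ in
$\Gamma_x=\ii z[\Lambda,\Gamma]+\ii P\Gamma$ gives $(\Gamma_1)_{11,x}=-\ii pr$. Thus
\begin{equation}\label{density}
pr=(\log\tau)_{xx},\qquad\text{where}\quad \tau=\det M\prod_{j}e(-\lambda_j).
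\end{equation}
For fixed $t$, $\tau$ is a nonzero entire function of $x$. So $pr$ has a double
pole in $x$ at each real zero of $\tau$. We call these zeros \emph{collapse
points}. The soliton is \emph{regular} if there are none, which is equivalent to
$p$ being smooth on $\R^2$.

\section{Soliton solutions}

\subsection{General case}

Let $Z_+=\{\lambda_1,\dots,\lambda_N\}$ be the \emph{spectrum}, $Z_-=-Z_+$ and
$Z=Z_+\cup Z_-$. For $S\subset Z$ put $e_S=\prod_{z\in S}e(z)$. Label the columns
of
\[
\mathcal K=(I_N\,|\,C),\qquad \mathcal L=(A\,|\,I_N)
\]
by $-\lambda_1,\dots,-\lambda_N,\lambda_1,\dots,\lambda_N$. We call $S\subset Z$
\emph{independent} if the corresponding columns of $\mathcal L$ are independent,
and a \emph{basis} if in addition $|S|=N$. This makes $Z$ a matroid of rank $N$,
in which $Z_+$ and $Z_-$ are bases.

\begin{lemma}\label{lem:expand}
There are constants $c_B\in\C$ and $r_S\in\C^n$ such that
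\begin{equation}\label{expand}
\tau=\sum_{|B|=N}c_B\,e_B,\qquad \tau\,r=\sum_{|S|=N-1}r_S\,e_S .
\end{equation}
Moreover $c_B\neq0$ if and only if $B$ is a basis, and $r_S\ne0$ if and only if
$S$ is independent.
\end{lemma}

\begin{proof}
Let $H=\diag(e(-\lambda_j))M$. Then $H=\mathcal K\diag(e(z))_{z\in Z}\mathcal L^T$,
$\tau=\det H$ and $r=\mathbf wH^{-1}\mathbf 1$, where
$\mathbf w=(w_1,\dots,w_N)$ and $\mathbf 1$ is the column of ones. For $u\in\C^n$,
the number $\tau u^Tr$ is the coefficient of $\theta$ in
$\det(H+\theta\mathbf 1u^T\mathbf w)$. The Cauchy-Binet formula gives
\eqref{expand} with
\[
c_B=\det\mathcal K_B\det\mathcal L_B,\qquad
u^Tr_S=\det(\mathcal K_S\,|\,\mathbf 1)\det(\mathcal L_S\,|\,\mathbf w^Tu).
\]
Every maximal minor of $(\mathcal K\,|\,\mathbf 1)$ is nonzero. Indeed, it reduces
to the determinant of a Cauchy matrix, possibly with one column replaced by ones.
A null vector of that matrix would give a nonzero rational function with more
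zeros than the degree of its numerator.

It remains to prove that $r_S\neq0$ for independent $S$. The vectors $b\in\C^N$
with $b^T\mathcal L_S=0$ form a line, defined by
\begin{equation}\label{ann}
b_k=0\quad(\lambda_k\in S),\qquad (Ab)_j=0\quad(-\lambda_j\in S).
\end{equation}
Take $b\ne0$ on this line and suppose $r_S=0$. Then $\mathbf wb=0$, so $Gb=0$.
With $\Xi=\diag(\lambda_k)$ we have $\Xi A+A\Xi=G$, hence $A\Xi b=-\Xi Ab$. Thus
$\Xi b$ also satisfies \eqref{ann}, and $b$ is an eigenvector of $\Xi$. It is
therefore a multiple of a coordinate vector, and $\mathbf wb=0$ means that some
$w_k$ vanishes. This contradicts $\det A\neq0$.
\end{proof}

Define the \emph{weights}
\[
\omega_z(x,t)=\log|e(z)|=x\im z+t\im z^m,\qquad \omega_S=\sum_{z\in S}\omega_z,
\qquad \Phi(x,t)=\max_{B\text{ basis}}\omega_B(x,t).
\]
A basis attaining the maximum is called \emph{heaviest}. We use the standard
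consequence of the greedy algorithm \cite{Oxley}: if the elements of a matroid
have distinct weights, then it has exactly one heaviest independent set of each
size up to the rank. As $x\to\pm\infty$, the basis $Z_\pm$ outweighs every other
subset of $Z$, so \eqref{expand} shows that the soliton decays exponentially.

Write $\eta_k=\im\lambda_k$ and $h_k=\im\lambda_k^m$. The bases are the sets
\begin{equation}\label{exchange}
B=\bigl(Z_+\setminus\{\lambda_k:k\in J\}\bigr)\cup\{-\lambda_j:j\in I\},
\qquad |I|=|J|,\quad \det A_{I,J}\ne0 .
\end{equation}
For such a basis there is a bijection $\pi:I\to J$ with all $A_{j\pi(j)}\neq0$,
and
\begin{equation}\label{gain}
\omega_B(\xi,1)-\omega_{Z_+}(\xi,1)=\sum_{j\in I}g_{j\pi(j)}(\xi),\qquad
g_{jk}(\xi)=h_j-h_k-(\eta_j+\eta_k)\xi .
\end{equation}

\subsection{Waves at large times}

The function $\xi\mapsto\Phi(\xi,1)$ is convex and piecewise linear. For each of
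its breakpoints $v$, let $F_v$ be the sum of the terms $c_Be_B$ over the bases
that are heaviest at $(v,1)$, and let $F_v^\sharp$ be the sum of their moduli. We
call $(\log F_v)_{xx}$ the \emph{wave} of velocity $v$. Below, $\mu$ denotes a
positive constant depending on the soliton.

\begin{proposition}\label{prop:waves}
{\rm(a)} Suppose that the points $(\eta_k,h_k)$ are distinct. Then each wave is
nonzero and decays exponentially in $|x-vt|$. For fixed $\delta>0$,
\[
pr=\sum_v(\log F_v)_{xx}+O(e^{-\mu t}),\qquad t\to+\infty,
\]
uniformly over the $x$ at which $|F_v|\ge\delta F_v^\sharp$ for all $v$.

{\rm(b)} Suppose that exactly two bases $B_\pm$ are heaviest at a breakpoint $v$,
and label them so that $\kappa=\sum_{B_+}z-\sum_{B_-}z$ has $\im\kappa>0$. Then
$\Delta=\sum_{B_+}(z^m+vz)-\sum_{B_-}(z^m+vz)$ is real, and the wave is
\[
-\frac{\kappa^2}{4}\operatorname{sech}^2\frac\zeta2,\qquad
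\zeta=\zeta_0-\ii\kappa(x-vt)-\ii\Delta t ,
\]
with a constant $\zeta_0$. If $\Delta\ne0$, the poles of this wave lie on a line
parallel to $x=vt$ and are spaced by $2\pi/|\Delta|$ in time. Each pole with
large $t$ is within $O(e^{-\mu t})$ of a collapse point.
\end{proposition}

\begin{proof}
(a) The weights $\omega_z(\xi,1)$ are distinct for all but finitely many $\xi$.
So a single basis is heaviest throughout each open interval between breakpoints.
Consequently $F_v$ has exactly one term with the largest value of $\sum_B\im z$,
and exactly one with the smallest. The ratio of the moduli of two terms of $F_v$
depends only on $x-vt$. Hence these two terms dominate exponentially as
$x-vt\to\pm\infty$. The wave therefore decays, and it is nonzero because
$(\log F_v)_x$ has different limits at the two ends.

Cut the $\xi$-axis at the midpoints between consecutive breakpoints. On the closed
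piece containing $v$, every basis that does not occur in $F_v$ is lighter than
$\Phi(\xi,1)$ by a fixed amount. For $x/t$ in this piece,
$\tau-F_v$ and its first two $x$-derivatives are thus $O(e^{-\mu t})F_v^\sharp$.
The other waves are $O(e^{-\mu t})$ there. Now apply \eqref{density}.

(b) Equality of the two weights means $\im\Delta=0$, and
$F_v=c_{B_-}e_{B_-}(1+e^\zeta)$. If $\Delta\neq0$, then $(x,t)\mapsto\zeta$ is a
real affine bijection onto $\C$, and the poles are the points
$\zeta\in\ii\pi(2\mathbb Z+1)$. For bounded $x-vt$ we have
$\tau/(c_{B_-}e_{B_-})=1+e^\zeta+O(e^{-\mu t})$ in $C^1$. The inverse function
theorem gives the zeros of $\tau$.
\end{proof}

\section{Exact soliton solutions and dynamics}

\subsection{Collapse of the $N$-soliton}

For $j\ne k$ put
\[
v_{jk}=\frac{h_j-h_k}{\eta_j+\eta_k},\qquad
\sigma_{jk}=\frac{\lambda_j^m-\lambda_k^m}{\lambda_j+\lambda_k}.
\]
We call the spectrum \emph{nonresonant} if the $N(N-1)$ numbers $v_{jk}$ are
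distinct and no $\sigma_{jk}$ is real. The excluded spectra lie in finitely many
real algebraic hypersurfaces.

\begin{theorem}\label{thm:collapse}
Let the spectrum be nonresonant.

{\rm(a)} If $G$ is not diagonal, the $N$-soliton collapses infinitely often. More
precisely, let $(j,k)$ maximize $v_{jk}$ among the pairs $j\neq k$ with
$G_{jk}\ne0$. Then a sequence of collapse points approaches a line of velocity
$v_{jk}$, with limiting time spacing
$2\pi/|(\lambda_j+\lambda_k)(v_{jk}-\sigma_{jk})|$.

{\rm(b)} If $G$ is diagonal, then $N\le n$ and
$p=\sum_ke^{-\ii\lambda_k^mt}\chi_k(x)\,w_k^T\Sigma$ with scalar functions
$\chi_k$. This soliton is regular if and only if it has no collapse point at $t=0$.

{\rm(c)} A regular $N$-soliton with this spectrum exists if and only if $N\le n$.
\end{theorem}

\begin{proof}
(a) Put $v=v_{jk}$. Since $G$ is symmetric and $v_{kj}=-v_{jk}\neq0$, we have $v>0$.
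At $\xi=v$ we have $g_{jk}=0$, while $g_{j'k'}<0$ for every other nonzero entry
$A_{j'k'}$, including the diagonal ones. By \eqref{exchange} and \eqref{gain},
exactly two bases are heaviest at $(v,1)$, namely $Z_+$ and
$(Z_+\setminus\{\lambda_k\})\cup\{-\lambda_j\}$. For them
\[
\kappa=\lambda_j+\lambda_k,\qquad
\Delta=(\lambda_j+\lambda_k)(v-\sigma_{jk})\ne0 .
\]
Proposition~\ref{prop:waves}(b) applies.

(b) The matrix $A$ is diagonal and invertible, so $G$ is invertible and
$N=\operatorname{rank}G\le n$. Also $A$ commutes with
$\Theta=\diag(e^{-\ii\lambda_k^mt})$, so $M(x,t)=\Theta^{-1}M(x,0)\Theta$. Hence
$\det M$ is independent of $t$, and \eqref{sol} has the stated form.

(c) Necessity follows from (a) and (b). If $N\le n$, take $w_k=su_k$ with
orthonormal $u_k$ and $s\in\C\setminus\{0\}$. Then $A=s^2A_0$ with $A_0$ diagonal
and invertible. We have $\det M(x,0)=0$ exactly when $-s^2$ is an eigenvalue of
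$A_0^{-1}(e^{-\ii(\lambda_j+\lambda_k)x}C_{jk})$. As $x$ runs over $\R$, these
eigenvalues fill countably many analytic arcs and points. So almost every $s$
gives a regular soliton.
\end{proof}

\begin{remark}
In the six-component system $n=3$. A nonresonant spectrum thus carries regular
solitons for $N\le3$, while for $N\ge4$ every choice of polarizations collapses.
The solutions in (b) are analogues of the nondegenerate Manakov solitons
\cite{Stalin}.
\end{remark}

\subsection{Bounded $N$-solitons and their dynamics}

Give each $z\in Z$ a \emph{velocity} and a \emph{frequency},
\[
v(z)=-\frac{\im z^m}{\im z},\qquad \nu(z)=z^m+v(z)z\in\R .
\]
Then $\omega_z=(x-v(z)t)\im z$, $v(-z)=-v(z)$ and $\nu(-z)=\nu(z)$. Let $Z_+^v$ be
the set of $\lambda\in Z_+$ of velocity $v$. We call the spectrum \emph{balanced}
if, for every real $v$,
\begin{equation}\label{balanced}
|Z_+^v|=|Z_+^{-v}|,\qquad
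\sum_{\lambda\in Z_+^v}\nu(\lambda)=\sum_{\lambda\in Z_+^{-v}}\nu(\lambda).
\end{equation}
At a point $(x,t)$ where no weight vanishes, the \emph{positive set} is
$\{z\in Z:\omega_z>0\}$. Finally put
\[
\Pi(x,t)=\prod_{z\in Z}\max(1,|e(z)|),\qquad \Omega_T=\{(x,t):|t|\ge T\},
\]
so that $|e_S|\le\Pi$ for all $S\subset Z$, and $\Omega_0=\R^2$. The next theorem
needs no genericity assumption.

\begin{theorem}\label{thm:bounded}
Let $T\geq0$. The $N$-soliton $p$ is bounded on $\Omega_T$ if and only if
\begin{equation}\label{lower}
\inf_{\Omega_T}|\tau|/\Pi>0 .
\end{equation}
In that case every positive set is a basis and the spectrum is balanced.
\end{theorem}

\begin{proof}
If \eqref{lower} holds, then $r$ is bounded on $\Omega_T$ by \eqref{expand}, and
so is $p$ by \eqref{red}. Conversely, let $p$ be bounded on $\Omega_T$. Then $r$
and $pr$ are bounded there too, and $\tau$ has no zeros there.

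\emph{Step 1: positive sets are bases.} Fix $X_0=(x_0,t_0)$ with $t_0\ne0$ at
which no weight vanishes. For small $\epsilon>0$ the modified weights
$\omega_z(X_0)+\epsilon\re z+\epsilon^2\im z$ are distinct. Let $S_*$ be the
unique heaviest independent set of size $N-1$ for these weights. For small
$\epsilon$ it is also heaviest for the weights $\omega_z(X_0)$. The modified
weight of a set $S$ is determined by the function $e_S$. Hence $e_{S_*}$ occurs
only once among the nonzero terms of $\tau r$, and $r_{S_*}\ne0$ by
Lemma~\ref{lem:expand}.

Choose $d\in\R^2$ at which the distinct exponentials in $\tau r$ take distinct
values, and let $\mathcal T$ be translation by $d$. Apply to $\tau r$ the product
of the operators $\mathcal T-e_S(d)$ over the exponentials $e_S\neq e_{S_*}$. This
writes $r_{S_*}e_{S_*}$ as a finite linear combination of translates of $\tau r$.
Now $\tau r=O(e^\Phi)$ on $\Omega_T$, and $\Phi$ is Lipschitz and positively
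homogeneous. Evaluating at $sX_0$ and letting $s\to+\infty$ gives
$\omega_{S_*}(X_0)\le\Phi(X_0)$.

If a heaviest basis at $X_0$ had an element of negative weight, deleting it would
give an independent set of size $N-1$ heavier than $\Phi(X_0)$. This is
impossible, so the positive set at $X_0$ contains a basis. The same holds at
$-X_0$. The two positive sets are complementary in $Z$, so both are bases. For
$t_0=0$ the positive set is $Z_+$ or $Z_-$, which is also a basis.

\emph{Step 2: the lower bound.} By Step 1 there are constants $\rho,\delta>0$
with the following property. Wherever all $|\omega_z|\ge\rho$, the term of the
positive set is at least twice as large as the sum of the moduli of the other
terms of $\tau$, and $|\tau|\ge\delta\Pi$. At such points $\tau_x/\tau$ is
uniformly bounded, since $\tau_x=O(\Pi)$.

Given $(x,t)\in\Omega_T$, the set of $y$ for which some $|\omega_z(x+y,t)|<\rho$
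has measure at most $Y=\sum_z2\rho/|\im z|$. Choose $y\in[0,Y+1]$ outside it.
Integrating the bounded function $(\log\tau)_{xx}=pr$ twice from $x+y$ to $x$
gives $\log|\tau(x,t)|=\log|\tau(x+y,t)|+O(1)$. Since $\log\Pi$ is Lipschitz,
\eqref{lower} follows.

\emph{Step 3: balance.} As $\xi$ increases through $v$, the positive set at
$(\xi,1)$ gains $Z_+^v$ and loses $-Z_+^{-v}$. Its size stays equal to $N$, which
is the first relation in \eqref{balanced}. Let $B_-$ and $B_+$ be the positive
sets just before and after $v$. Choose a continuous branch of $\arg\tau$ on $t>T$.
For a large fixed $R$ and all large $t$, all $|\omega_z|\geq\rho$ on the lines
$x=vt\pm R$, so the term of $B_\pm$ dominates there. Thus
\[
\arg\tau(vt\pm R,t)=-t\re\sum_{z\in B_\pm}(z^m+vz)+O(1).
\]
By \eqref{lower}, $\tau_x/\tau$ is bounded on $\Omega_T$. The two arguments
therefore differ by $O(1)$, so the coefficients of $t$ agree. This is the second
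relation in \eqref{balanced}.
\end{proof}

When the velocities are distinct, the spectral condition has a converse. Write
$v_k=v(\lambda_k)$ and $\nu_k=\nu(\lambda_k)$.

\begin{theorem}\label{thm:distinct}
Let $v_1,\dots,v_N$ be distinct. The following are equivalent.
\begin{itemize}
\item[\rm(i)] Some $N$-soliton with this spectrum is bounded on some $\Omega_T$.
\item[\rm(ii)] For almost every $(w_1,\dots,w_N)$, the $N$-soliton is bounded on
some $\Omega_T$.
\item[\rm(iii)] There is an involution $k\mapsto k^*$ such that $\lambda_k$ and
$-\lambda_{k^*}$ are roots of the same real trinomial $z^m+v_kz-\nu_k$.
\end{itemize}
Every soliton as in {\rm(i)} satisfies, uniformly in $x$ as $t\to\pm\infty$,
\begin{equation}\label{resolution}
p(x,t)=\sum_{k=1}^N\frac{a_k^\pm\,e^{-\ii\nu_kt}}
{e^{\ii\lambda_k(x-v_kt)}+b_k^\pm e^{-\ii\lambda_{k^*}(x-v_kt)}}+O(e^{-\mu|t|}).
\end{equation}
Here $a_k^\pm$ are nonzero row vectors, $b_k^\pm$ are nonzero numbers, and the
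denominators have no real zeros.
\end{theorem}

\begin{proof}
For distinct velocities (iii) is the same as \eqref{balanced}. So (i) implies
(iii) by Theorem~\ref{thm:bounded}, and (ii) clearly implies (i).

Assume (iii), so that all positive sets have $N$ elements, and suppose that they
are all bases. Fix $k$ and the sign of $t$, and consider the sector in which
$x/t$ is at least as close to $v_k$ as to any other $v_l$. In this sector all
weights except those of $\lambda_k$ and $-\lambda_{k^*}$ have constant sign and
modulus at least $\mu|t|$. Let $S$ consist of those of these $2N-2$ elements that
have positive weight. The positive sets on the two sides of $x=v_kt$ are
$B_+=S\cup\{\lambda_k\}$ and $B_-=S\cup\{-\lambda_{k^*}\}$. With $y=x-v_kt$,
Lemma~\ref{lem:expand} gives
\begin{gather*}
\tau=e_Se^{-\ii\nu_kt}D(y)+O(e^{-\mu|t|}\Pi),\qquad
\tau r=r_Se_S+O(e^{-\mu|t|}\Pi),\\
D(y)=c_{B_+}e^{-\ii\lambda_ky}+c_{B_-}e^{\ii\lambda_{k^*}y},\qquad
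\Pi=|e_S|\max(e^{\eta_ky},e^{-\eta_{k^*}y}),
\end{gather*}
where $c_{B_\pm}$ and $r_S$ are nonzero. Hence \eqref{lower} holds for large $T$
if and only if none of the $2N$ functions $D$ has a real zero. In that case
$r=r_Se^{\ii\nu_kt}/D(y)+O(e^{-\mu|t|})$ in the sector, and the expressions
belonging to the other sectors are exponentially small there. We add them, apply
\eqref{red} and exchange $k$ with $k^*$. This gives \eqref{resolution}.

It remains to check the two conditions for almost all polarizations. The minors
of $A$ are polynomials in the $w_k$. They are all nonzero when $w_1=\dots=w_N=u$
with $u^T\Sigma u=1$, since then $A=C$. So for almost all polarizations every
$N$-subset of $Z$ is a basis. Next, $D$ has a real zero only if $c_{B_-}/c_{B_+}$
lies on the curve $\{-e^{-\ii(\lambda_k+\lambda_{k^*})y}:y\in\R\}$, which has
measure zero. Multiplying all $w_l$ by $s\in\C$ multiplies this ratio by $s^2$.
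Fubini's theorem now gives (ii).
\end{proof}

\begin{remark}
All $N$ waves in \eqref{resolution} are present both before and after the
collision. For bounded solutions with distinct velocities, a merger of solitons
such as those plotted for $|p_1|$ in \cite{AA} can therefore only mean that a
wave leaves one component of $p$.
\end{remark}

\begin{remark}
For $m=2$, condition (iii) says $\lambda_{k^*}=-\bar\lambda_k$. In general the
trinomial has at most two real roots, by convexity, and its nonreal roots are
simple. So for $m\ge6$ every eigenvalue has at least one possible partner other
than its mirror image.
\end{remark}

\subsection{Explicit bounded solitons without mirror symmetry}

Theorem~\ref{thm:distinct} allows collapse in a bounded time interval. We now
show that the new pairs also occur in solutions bounded on the whole plane. Let
$m\ge4$, fix $u\in\C^n$ with $u^T\Sigma u=1$, and put
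$\lambda_0=e^{\ii(\pi/2-\pi/m)}$. Then $\lambda_0$ lies in the open first quadrant
and $\lambda_0^m$ is real.

\emph{One-soliton.} The data $(\lambda_0,u)$ give
$\tau=\lambda_0^{-1}e^{-\ii\lambda_0^mt}\cos\lambda_0x$ and
$\Pi=e^{|x|\im\lambda_0}$, so \eqref{lower} holds on $\R^2$. For $m=6$ this is one
of the stationary solitons of constant amplitude found in \cite{AA}.

\emph{Two-soliton.} For small real $v$, let $\lambda(v)$ be the root of
$z^m+vz=\lambda_0^m$ near $\lambda_0$. It is analytic in $v$, with
$\lambda'(0)\ne0$. For small $v>0$ take
\[
\lambda_1=\lambda(v),\qquad\lambda_2=\lambda(-v),\qquad w_1=u,\qquad w_2=-u .
\]
The velocities are $\pm v$, and $\det A=\det C\neq0$. Put
\[
\kappa=\lambda_1+\lambda_2,\quad
\varepsilon=\frac{\lambda_1-\lambda_2}{\kappa},\quad
\gamma=\frac{-\ii\kappa}{\im\kappa},\quad y=x\im\kappa,\quad s=vt\im\kappa .
\]
Since $\lambda_1^m-\lambda_2^m=-v\kappa$, expanding the $2\times2$ determinant gives
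\begin{equation}\label{two}
\det M=\frac{e^{-\ii\kappa x}}{2\lambda_1\lambda_2}\,E,\qquad
E=\varepsilon^2\cosh\gamma y+\cosh\varepsilon\gamma y+(1-\varepsilon^2)\cosh\gamma s .
\end{equation}
Also $\log\Pi=\frac12\sum_z(|\omega_z|+\omega_z)=\max(|y|,|s|)+(h_1+h_2)t$, and so
\begin{equation}\label{tworatio}
|\tau|/\Pi=|E|\,e^{-\max(|y|,|s|)}/|2\lambda_1\lambda_2| .
\end{equation}

\begin{lemma}\label{lem:two}
There are arbitrarily small $v>0$ for which this two-soliton is bounded on $\R^2$.
\end{lemma}

\begin{proof}
We have $\re\gamma=1$ and $\gamma\to1-\ii\tan(\pi/m)$ as $v\to0$. Since
$1/\cos(\pi/m)\le\sqrt2$, we may assume $|\gamma|\le3/2$. Moreover $\varepsilon/v$
has a nonzero limit. For a continuous branch of the logarithm, the function
\[
\im(\bar\gamma\log\varepsilon^2)=\arg\varepsilon^2-\im\gamma\,\log|\varepsilon|^2
\]
is thus continuous and unbounded as $v\downarrow0$. It belongs to $2\pi\mathbb Z$
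along a sequence $v\to0$. Along this sequence
\[
\varepsilon^2=e^{-\gamma L},\qquad L=-\log|\varepsilon|^2\to+\infty .
\]

As $E$ is even in $y$ and in $s$, we take $y,s\ge0$. We use
$|\cosh\varepsilon\gamma y-1|\le|\varepsilon\gamma y|e^{|\varepsilon\gamma y|}$
with $|\varepsilon|=e^{-L/2}$. The right side is $o(1)$ for $y\le2L$, and it is
$O(|\varepsilon|e^{y/2})=o(e^{y-L})$ for $y\geq2L$. Hence, uniformly in $y,s\geq0$,
\begin{equation}\label{twomain}
2E=e^{\gamma(y-L)}+e^{\gamma s+2\ell}+o(1)\,(e^{y-L}+e^s),\qquad
\ell=\log(1+e^{-\gamma s}).
\end{equation}
We claim that $|\ell|\le1$. Put $q=e^{-\gamma s}$, so that
$\ell=\int_0^1q(1+\theta q)^{-1}d\theta$ and $|q|\le1$. If $s|\im\gamma|\le\pi/2$,
then $\re q\ge0$ and $|\ell|\le1$. Otherwise $s>\pi/\sqrt5$, so $|q|<1/2$ and
$|\ell|\le|q|/(1-|q|)\le1$.

The ratio of the two main terms in \eqref{twomain} is $e^\zeta$, with
$\zeta=\gamma(s-y+L)+2\ell$. We have
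$|\im(\bar\gamma\zeta)|=2|\im(\bar\gamma\ell)|\le3$. On the other hand, at any zero
$\zeta'=\ii\pi(2j+1)$ of $1+e^{\zeta'}$ we have
$|\im(\bar\gamma\zeta')|\geq\pi$. So $\zeta$ is at distance at least
$\frac23(\pi-3)$ from these zeros, and $|1+e^\zeta|\ge\delta(1+|e^\zeta|)$ with an
absolute constant $\delta>0$. The sum of the main terms therefore has modulus at
least $\delta e^{-2}(e^{y-L}+e^s)$. For large $L$ it absorbs the error in
\eqref{twomain}. By \eqref{tworatio}, condition \eqref{lower} holds on $\R^2$.
\end{proof}

\emph{$N$-soliton.} Bounded solitons of very different scales can be superposed.

\begin{lemma}\label{lem:super}
Let the data $(\lambda_j',w_j')_{j\le N'}$ and $(\lambda_k'',w_k'')_{k\le N''}$
give solitons bounded on $\R^2$. For all large $R$, so does the union of the data
$(\lambda_j',w_j')$ and $(R\lambda_k'',w_k'')$.
\end{lemma}

\begin{proof}
Let $Q=\diag(I_{N'},\sqrt R\,I_{N''})$. As $R\to\infty$, we have
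$QAQ\to A'\oplus A''$ and $QCQ\to C'\oplus C''$. In particular $\det A\ne0$ for
large $R$. Regard $R^{N''}\tau$ as a polynomial in the variables $e(z)$, $z\in Z$.
Its coefficients converge to those of the product $\tau'\tau''$. Each monomial is
bounded by $\Pi$, and $e(Rz)(x,t)=e(z)(Rx,R^mt)$. Hence, uniformly on $\R^2$,
\[
R^{N''}\frac{\tau}{\Pi}(x,t)=\frac{\tau'}{\Pi'}(x,t)\,
\frac{\tau''}{\Pi''}(Rx,R^mt)+o(1).
\]
Theorem~\ref{thm:bounded} completes the proof.
\end{proof}

\begin{theorem}\label{thm:quadrant}
Let $n,N\ge1$. An $N$-soliton that is bounded on $\R^2$ and has all its eigenvalues
in the open first quadrant exists if and only if $m\geq4$. For $m\ge4$ it can be
chosen with distinct velocities.
\end{theorem}

\begin{proof}
For $m=2$ we have $v(\lambda)=-2\re\lambda$, so such a spectrum is not balanced.
For $m\ge4$, start from the one-soliton above if $N$ is odd, and from the
two-soliton of Lemma~\ref{lem:two} if $N$ is even. Add rescaled copies of the
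two-soliton by Lemma~\ref{lem:super}. The new velocities $\pm R^{m-1}v$ differ
from the previous ones when $R$ is large.
\end{proof}

\subsection{Splitting of the $N$-soliton}

A bounded soliton with distinct velocities has $N$ waves. Without boundedness the
density $pr$ can have many more. We use Dey's theorem \cite{Dey}: if the weights in
a matroid of rank $\rho$ on $s$ elements are affine functions of a real parameter,
then the optimal weight of a basis has $O(s\rho^{1/3})$ breakpoints, with an
absolute constant. Eppstein \cite{Eppstein} proved that this is sharp for general
matroids, using convex chains in line arrangements. We give an explicit
construction of this type that respects the reverse-time symmetry.

\begin{theorem}\label{thm:waves}
For all $m$ and $n$, an $N$-soliton has $O(N^{4/3})$ waves, with an absolute
constant. If $n\ge N\geq7$, then for every even $m$ there is an $N$-soliton with
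at least $\lfloor(N/7)^{1/3}\rfloor^4$ waves. It satisfies the hypothesis of
Proposition~\ref{prop:waves}{\rm(a)}, and each of these waves has the
$\operatorname{sech}^2$ form of Proposition~\ref{prop:waves}{\rm(b)}.
\end{theorem}

\begin{proof}
The upper bound is Dey's theorem with $s=2N$ and $\rho=N$.

For the lower bound, note first that the data can be prescribed freely. For
$\eta>0$, the polynomial $\xi\mapsto\im(\xi+\ii\eta)^m$ has odd degree. So any
distinct points $(\eta_k,h_k)$ with $\eta_k>0$ come from distinct eigenvalues.
Also, when $n\ge N$, every complex symmetric $N\times N$ matrix has the form
$\mathbf w^T\Sigma\mathbf w$. So every invertible symmetric matrix $A$ occurs in
\eqref{matrices}.

Let $K=\lfloor(N/7)^{1/3}\rfloor$. A \emph{chain} is a pair $i=(q,d)$ with
$q\in\{K+2,K+4,\dots,3K\}$ and $d\in\{1,\dots,K^2\}$. Its \emph{lines} are the
integer pairs
\[
\ell_k(i)=(q-k,\ d+k^2),\qquad k=0,\dots,K .
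\]
There are $K^3$ chains. All lines lie in $[2,3K]\times[1,2K^2]$, so there are at
most $6K^3$ different lines. We use the chains, the lines, and extra indices if
needed, as the $N$ indices of the soliton.

For a line $\ell=(a,b)$ set $(\eta_\ell,h_\ell)=(a,b+\theta_\ell)$, where the
numbers $\theta_\ell\in(0,1/10)$ are linearly independent over $\mathbb Q$. For the
chains set $\eta_i=1$, and take the $h_i$ distinct and so large that
$g_{i\ell}>0>g_{\ell i}$ on $0<\xi<2K$ for every line $\ell$. Give the extra
indices the points $(1,-1),(1,-2),\dots$. The nonzero entries of $A$ will be the
diagonal entries and the entries $A_{i\ell}=A_{\ell i}$ with $\ell$ a line of the
chain $i$. Apart from this symmetry we choose them algebraically independent.
Then $\det A\ne0$.

Let $0<\xi<2K$. The diagonal gains $g_{jj}$ are negative, so the only nonzero
entries with positive gain are the $A_{i\ell}$. By \eqref{gain},
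\begin{equation}\label{chains}
\Phi(\xi,1)\le\omega_{Z_+}(\xi,1)+\sum_{i}\max_{0\le k\le K}g_{i\ell_k(i)}(\xi).
\end{equation}
For a fixed chain, $g_{i\ell_k(i)}(\xi)$ equals $k\xi-k^2-\theta_{\ell_k(i)}$ plus
terms independent of $k$. The maximizer therefore changes from $k$ to $k+1$ at
\begin{equation}\label{breaks}
\xi=2k+1+\theta_{\ell_{k+1}(i)}-\theta_{\ell_k(i)},\qquad k=0,\dots,K-1,
\end{equation}
and every maximizer satisfies $|\xi-2k|<11/10$.

Different chains never share a maximizing line. Indeed, suppose that
$\ell_k(q,d)=\ell_{k'}(q',d')$ is maximizing for both chains. Then $|k-k'|\le1$,
while $k-k'=q-q'$ is even. Hence $k=k'$ and $(q,d)=(q',d')$.

Let $I$ be the set of all chains and let $J$ contain one maximizing line for each.
The minor $\det A_{I,J}$ is a nonzero polynomial in algebraically independent
entries, so it does not vanish. By \eqref{exchange}, equality holds in
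\eqref{chains}. The $K^4$ numbers \eqref{breaks} are distinct by the choice of the
$\theta_\ell$, and each is a breakpoint of $\Phi(\xi,1)$. At each of them exactly
one chain has two maximizing lines, so exactly two bases are heaviest.
\end{proof}

\begin{remark}
The exponent $4/3$ needs several components. For $n=1$ every $N$-subset of $Z$ is
a basis. The number of waves is then at most the largest number of halving pairs
of $2N$ planar points in general position. The recent preprint \cite{OpenAI} bounds
that number by $O(N^{4/3-\epsilon})$ for some $\epsilon>0$. This bound is not used
in the proofs above.
\end{remark}

\section{Conclusion}

The large-time dynamics of a reverse-time $N$-soliton is governed by the numbers
$\lambda_k$ and $\lambda_k^m$, and by which minors of the matrix $A$ vanish. For
nonresonant spectra, the number of components is the exact threshold for the
existence of regular solitons. Bounded solitons require a balanced spectrum. From
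order four on, this allows globally bounded multi-solitons whose spectrum contains
no mirror pair. Unbounded solitons can split into a number of waves of order
$N^{4/3}$, and no higher order is possible.

All the results concern reflectionless solutions with simple eigenvalues and
$\det A\neq0$. We have not determined which balanced spectra carry a soliton
bounded on the whole plane, beyond the criterion \eqref{lower} and the examples
of Theorem~\ref{thm:quadrant}. The solitons in Theorem~\ref{thm:waves} use
$n\ge N$ and are not claimed to be regular. The largest number of waves for a
fixed number of components is left open.

\end{document}
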